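\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Exact Hausdorff measure of the trajectories of\\ $n$-variate operator fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
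\maketitle

\begin{abstract}
We find the exact Hausdorff measure function of the range and of the graph of every operator fractional Brownian motion whose Hurst eigenvalues have real parts in $(0,1)$. The Hurst matrix may have complex eigenvalues and Jordan blocks, and the spectral density may be singular. When the range is Lebesgue-null, three regimes occur. Jordan blocks contribute an explicit power of $\log(1/r)$, and in one regime the familiar factor $\log\log(1/r)$ appears squared. When the trace of the Hurst matrix exceeds one, the Hausdorff measure of the image of any time set is a deterministic multiple of its length. The results on the range also hold for fields with operator scaling in time. The proofs transfer to fine scales the eigenvalue method that Abry and Didier (2017) developed for estimation.
\end{abstract}

\section{Introduction}

A centered Gaussian process $X=\{X(t)\}_{t\in\R}$ with values in $\R^n$ is called an operator fractional Brownian motion (OFBM) if its increments are stationary and
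\begin{equation}\label{e:oss}
\{X(at)\}_{t\in\R}\stackrel{\mathcal L}{=}\{a^HX(t)\}_{t\in\R},\qquad a>0,
\end{equation}
for a real matrix $H$, the Hurst matrix. Here $a^H=\exp(H\log a)$. One also requires stochastic continuity and properness, meaning that $\Cov X(t)$ is nonsingular for $t\ne0$. In what follows, the eigenvalues of the Hurst matrix of an OFBM have real parts in $(0,1)$. We study the size of the trajectory $X([0,1])$ through an \emph{exact gauge}, that is, a function $\phi$ for which its Hausdorff $\phi$-measure is almost surely positive and finite.

For a scalar Hurst matrix $H=hI$, the problem has a long history. The exact gauge of Brownian motion is $r^2\log\log(1/r)$ for $n\ge3$ (Ciesielski and Taylor (1962)) and $r^2\log(1/r)\log\log\log(1/r)$ for $n=2$ (Ray (1963), Taylor (1964)). For fractional Brownian motion, Talagrand (1995) obtained the gauge $r^{1/h}\log\log(1/r)$ when $nh>1$, and Talagrand (1998) proved finiteness for the analogue of the planar gauge when $nh=1$. Xiao (1996, 1997) and Luan and Xiao (2012) dealt with graphs and with other fields having independent, identically distributed components.

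Much less is known under matrix scaling. The Hausdorff dimension was computed by Xiao (1995), Mason and Xiao (2002) and S\"onmez (2018), and it depends only on the real parts of the eigenvalues. The closest work on exact gauges is Ni and Chen (2021), which treats independent components with different scaling indices, and hence diagonal $H$. For L\'evy processes, gauges were found for independent stable components (Pruitt and Taylor (1969)) and under assumptions on the principal spectral component of the exponent (Kern and Wedrich (2016)). We know of no exact gauge for an OFBM with a non-diagonalizable Hurst matrix. In that case no choice of coordinates reduces \eqref{e:oss} to scalar power laws, and the shape of a piece of trajectory changes with its duration.

Abry and Didier (2017) met a similar obstacle in statistics. They observed that a wavelet variance matrix has the form $a^HWa^{H^*}$ with $W$ well conditioned. By the Courant--Fischer principle, its \emph{ordered eigenvalues} therefore separate the scaling exponents as $a\to\infty$, whatever $W$ and the eigenvectors of $H$ may be. The logarithmic factors due to Jordan blocks are negligible for their purpose.

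In this paper, we apply that idea as $a\to0$, retain the logarithmic factors, and use it on conditional covariance matrices. This gives the exact gauge of the range and of the graph of every OFBM. For example, if $H$ is the $3\times3$ Jordan block with eigenvalue $1/2$, the gauge is
\[
r^2\,\frac{(\log\log(1/r))^2}{(\log(1/r))^2}.
\]
When $\tr H>1$, we further show that Hausdorff measure on the trajectory is a deterministic multiple of occupation measure. We assume neither independent components, nor time reversibility, nor strong local nondeterminism.

Several ingredients come from earlier work. Independent frequency bands, lower bounds for moments through binary configurations, and coverings in several stages are adapted from Talagrand (1995, 1998). The density method goes back to Rogers and Taylor (1961), and a proportionality statement for zero sets appears in Baraka and Mountford (2011). Two changes are needed in the present setting. First, coverings are built from ellipsoids fitted to the eigenvalues, since Euclidean balls do not leave room for enough independent bands. Second, strong local nondeterminism is replaced by a decorrelation estimate in the manner of Ingham (1936), applied along the farthest-point ordering of Gonzalez (1985).

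Section \ref{s:prelim} fixes the notation and the assumptions. The results on the range and on the graph are stated in Sections \ref{s:range} and \ref{s:graph}, and Section \ref{s:examples} illustrates them. Appendix \ref{s:proofs} contains the proofs, and Appendix \ref{s:aux} collects the standard tools.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and background}

We write $\|\cdot\|$ for the Euclidean and operator norms, $|F|$ for Lebesgue measure, $B(x,r)$ for closed balls, and $B$ for the closed unit ball of $\R^n$. The order on Hermitian matrices is $\preceq$. The letters $c,C$ denote positive constants that depend only on the model and may change between lines, and $x\asymp y$ means $cy\le x\le Cy$. Put
\[
\ell(r)=\max\{1,\log(1/r)\},\qquad \ell_2=\log\ell,\qquad \ell_3=\log\ell_2,
\]
the last two being used only for small $r$. For a function $\phi$ that is continuous and increasing near $0$, with $\phi(0)=0$, let
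\[
\cH^\phi(S)=\lim_{\varepsilon\to0}\inf\Big\{\sum_i\phi(\diam S_i):\ S\subseteq\bigcup_iS_i,\ \diam S_i\le\varepsilon\Big\}.
\]

It costs little to let time range over $\R^N$, as in Li and Xiao (2011) and Baek et al.\ (2014). So consider the $\R^n$-valued field
\begin{equation}\label{e:X}
X(t)=\int_{\R^N}(e^{\mathbf i\langle t,x\rangle}-1)\,Z(dx),\qquad t\in\R^N.
\end{equation}
Here $Z$ is a centered, orthogonally scattered $\mathbb C^n$-valued Gaussian measure with $Z(-dx)=\overline{Z(dx)}$ and $\bE Z(dx)Z(dx)^*=f(x)\,dx$. The spectral density $f$ is locally integrable on $\R^N\setminus\{0\}$.

\subsection{Assumptions and definitions}

Let $E$ and $H$ be real matrices of sizes $N\times N$ and $n\times n$, and put $Q=\tr E$. We call $X$ an operator fractional Brownian field (OFBF) if the following three conditions hold.

\medskip
\noindent{\sc Assumption (F1)}: every eigenvalue of $H$ has a positive real part, which is smaller than the real part of every eigenvalue of $E$.

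\medskip
\noindent{\sc Assumption (F2)}: $f(a^{E^*}x)=a^{-Q}a^{-H}f(x)a^{-H^*}$ for $a>0$ and $x\ne0$.

\medskip
\noindent{\sc Assumption (F3)}: $f\succeq f_0$ for some continuous, compactly supported Hermitian matrix function $f_0$ whose integral is positive definite.

\medskip
By (F2), $\{X(a^Et)\}$ and $\{a^HX(t)\}$ have the same law. The field has a continuous version, which we always use. Assumption (F3) holds whenever $X$ is proper and $f$ is continuous off the origin. Indeed, properness makes the integral of $f$ over a large annulus positive definite, so one can take $f_0$ to be $f$ times a cutoff.

\begin{example}\label{ex:ofbm}
By Didier and Pipiras (2011), Theorem 3.1, every OFBM whose Hurst eigenvalues have real parts in $(0,1)$ has the form \eqref{e:X} with $N=1$ and
\[
f(x)=\overline{f(-x)}=x^{-1}x^{-H}AA^*x^{-H^*},\qquad x>0,
\]
for some complex matrix $A$. Thus it is an OFBF with $E=Q=1$. The matrix $AA^*$ may be singular.
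\end{example}

The role of the wavelet variance is played by the matrix
\begin{equation}\label{e:W}
W(a)=\int_0^ab^Hb^{H^*}\frac{db}{b}=a^HW(1)a^{H^*},
\end{equation}
which has the added convenience of increasing with $a$. Let $s_1(a)\ge\dots\ge s_n(a)$ be the square roots of its eigenvalues.

\begin{definition}
To a block of size $m$ and eigenvalue $\lambda$ in the complex Jordan form of $H$, assign the $m$ pairs
\[
(\Re\lambda,m-1),\ (\Re\lambda,m-3),\ \dots,\ (\Re\lambda,1-m).
\]
List the pairs from all blocks as $(h_1,\kappa_1),\dots,(h_n,\kappa_n)$, in such a way that $h_q\le h_{q+1}$, and $\kappa_q\ge\kappa_{q+1}$ whenever $h_q=h_{q+1}$.
\end{definition}

\begin{definition}\label{d:gauge}
Suppose that $\tr H\ge Q$. Define $k\in\{1,\dots,n\}$, $\theta\in(0,1]$, $\alpha$ and $\beta$ by
\[
h_1+\dots+h_{k-1}+\theta h_k=Q,\qquad \alpha=k-1+\theta,\qquad \beta=\kappa_1+\dots+\kappa_{k-1}+\theta\kappa_k.
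\]
Exactly one of the following regimes occurs.
\begin{itemize}
\item[(I)] Either $\theta<1$, or $\theta=1$, $k<n$ and $(h_k,\kappa_k)=(h_{k+1},\kappa_{k+1})$.
\item[(II)] $\theta=1$, $k<n$, $h_k=h_{k+1}$ and $\kappa_k>\kappa_{k+1}$.
\item[(III)] $\theta=1$, and either $k=n$ or $h_k<h_{k+1}$.
\end{itemize}
The gauge of $X$ is
\begin{equation}\label{e:phi}
\phi(r)=\begin{cases}
r^\alpha\,\ell(r)^{-\beta}\,\ell_2(r)&\text{in regime (I)},\\
r^k\,\ell(r)^{-\beta}\,\ell_2(r)^2&\text{in regime (II)},\\
r^k\,\ell(r)\,\ell_3(r)&\text{in regime (III)}.
\end{cases}
\end{equation}
\end{definition}

The weights $\kappa_q$ of each block sum to zero, so $\beta=0$ in regime (III). Hence we can write
\begin{equation}\label{e:Lambda}
\phi(r)=r^\alpha\ell(r)^{-\beta}\Lambda(r)u(r),
\end{equation}
where $(\Lambda,u)$ equals $(1,\ell_2)$, $(\ell_2,\ell_2)$ and $(\ell,\ell_3)$ in regimes (I), (II) and (III), respectively.

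\section{Hausdorff measure: the range}\label{s:range}

The starting point is a two-sided estimate for the eigenvalues of $W(a)$. It is a fine scale version of the bounds behind Theorem 3.1 in Abry and Didier (2017), with the logarithmic powers identified by a classical $SL(2)$ computation.

\begin{proposition}\label{p:eigen}
For $q=1,\dots,n$ and $0<a\le1$, we have $s_q(a)\asymp a^{h_q}\ell(a)^{\kappa_q}$.
\end{proposition}

A piece of trajectory at time scale $a$ fits in an ellipsoid with semiaxes of order $s_1(a),\dots,s_n(a)$. The efficient way to cover it uses balls of radius $s_k(a)$, which accounts for the factor $r^\alpha\ell(r)^{-\beta}$. The main theorem shows that \eqref{e:phi} supplies the remaining corrections.

\begin{theorem}\label{t:range}
Let $X$ be an OFBF with $\tr H\ge Q$. There are deterministic constants $0<c\le C<\infty$ such that, almost surely,
\[
c|F|\le\cH^\phi(X(F))\le C|F|\qquad\text{for every Borel set }F\subseteq\R^N.
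\]
\end{theorem}

Under strict inequality of the traces, the two constants can be taken equal in all three regimes.

\begin{theorem}\label{t:constant}
Let $X$ be an OFBF with $\tr H>Q$. There is a deterministic $C_*\in(0,\infty)$ such that, almost surely,
\[
\cH^\phi(X(F))=C_*|F|\qquad\text{for every Borel set }F\subseteq\R^N.
\]
\end{theorem}

In the remaining case the exact gauge is $r^n$. This follows from a standard occupation density argument, and we record it for completeness.

\begin{proposition}\label{p:volume}
Let $X$ be an OFBF with $\tr H<Q$. Almost surely, $0<|X(F)|<\infty$ for every bounded Borel set $F$ with $|F|>0$.
\end{proposition}

\begin{remark}
In \eqref{e:Lambda}, $\Lambda(r)$ counts the octaves of time that contribute equally to the sojourn in a ball of radius $r$. The factor $u(r)$ is the logarithm of the number of nearly independent opportunities for a long sojourn at radii above $r$. In regime (II), the eigenvalues $s_k$ and $s_{k+1}$ are separated only by a power of $\ell$. This creates about $\ell_2$ contributing octaves and still leaves about $\ell/\ell_2$ opportunities, whence the factor $\ell_2^2$.
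\end{remark}

\section{Hausdorff measure: the graph}\label{s:graph}

Let $Y(t)=(t,X(t))$, so that $Y(F)$ is the graph of $X$ over $F$.

\begin{theorem}\label{t:graph}
Let $X$ be an OFBF.
\begin{itemize}
\item[(i)] If $\tr H\ge Q$, then Theorem \ref{t:range} holds with $Y(F)$ in place of $X(F)$.
\item[(ii)] If $\tr H>Q$, then Theorem \ref{t:constant} holds with $Y(F)$ in place of $X(F)$, and with the same $C_*$.
\item[(iii)] Suppose that $\sigma:=\tr H/Q<1$ and that $E$ is a scalar matrix. Put
\[
\phi_0(r)=r^{n+N(1-\sigma)}\ell_2(r)^\sigma.
\]
Then, almost surely, $c|F|\le\cH^{\phi_0}(Y(F))\le C|F|$ for every Borel set $F$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition on $E$ in (iii) is automatic for $N=1$, so Theorem \ref{t:graph} covers every OFBM in Example \ref{ex:ofbm}. For fractional Brownian motion, $\phi_0$ is the gauge found by Xiao (1997).
\end{remark}

\section{The effect of the Jordan form}\label{s:examples}

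Table \ref{tab} evaluates \eqref{e:phi} for some OFBMs, with $J_m(h)$ denoting a Jordan block of size $m$. Its first row is Talagrand's gauge. More generally, the gauge is $r^\alpha\ell_2(r)$ whenever $H$ is diagonalizable and in regime (I). For independent components we do not claim this formula as new; see Ni and Chen (2021).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccl}\hline
$H$&$(\kappa_1,\dots,\kappa_n)$&regime&$\phi(r)$\\ \hline
$hI_n$, $nh>1$&$(0,\dots,0)$&(I)&$r^{1/h}\ell_2$\\
$J_2(h)$, $h>1/2$&$(1,-1)$&(I)&$r^{1/h}\ell^{1/h-2}\ell_2$\\
$J_2(\frac12)\oplus\frac12I_2$&$(1,0,0,-1)$&(I)&$r^2\ell^{-1}\ell_2$\\
$J_2(\frac12)\oplus\frac12I_1$&$(1,0,-1)$&(II)&$r^2\ell^{-1}\ell_2^2$\\
$J_3(\frac12)$&$(2,0,-2)$&(II)&$r^2\ell^{-2}\ell_2^2$\\
$\diag(0.4,0.6,0.8)$&$(0,0,0)$&(III)&$r^2\ell\,\ell_3$\\ \hline
\end{tabular}
\caption{Exact gauges of the range and the graph of OFBM.}\label{tab}
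\end{table}

\begin{example}
Take three OFBMs in $\R^3$ with Hurst matrices $\frac12I_3$, $J_2(\frac12)\oplus\frac12I_1$ and $J_3(\frac12)$. They share their Hurst eigenvalues, and their trajectories over $[0,1]$ all have dimension 2. However, the gauge of each one is negligible compared with the gauge of the preceding one. Lipschitz maps preserve null sets for these gauges. Therefore, almost surely, no Lipschitz image of one trajectory contains a later one in the list.
\end{example}

\section{Conclusion}

The ordered eigenvalues of an operator-scaled matrix determine the exact Hausdorff gauge of OFBM. Their power laws give the dimension, their logarithmic factors give $\beta$, and, when $\theta=1$, the gap between the $k$-th eigenvalue and the next selects the regime. Questions not settled here include $(i)$ the value of $C_*$; $(ii)$ exact proportionality when $\tr H=Q$ and $H$ is not scalar; and $(iii)$ packing measures for a general Hurst matrix.

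\appendix

\section{Proofs}\label{s:proofs}

\subsection{Eigenvalues and scaling estimates}

\noindent{\sc Proof of Proposition \ref{p:eigen}}: It suffices to consider small $a$. Write $\ell=\ell(a)$. A Jordan block $\lambda I+S$ of size $m$ satisfies $a^{\lambda I+S}=a^\lambda e^{-\ell S}$. Let $SL(2,\R)$ act on the homogeneous polynomials of degree $m-1$ in $(x,y)$ by $(\mathcal R(g)P)(x,y)=P((x,y)g)$. Then
\[
\mathcal R(g_\ell)=e^{-\ell x\partial_y},\qquad g_\ell=\begin{pmatrix}1&-\ell\\0&1\end{pmatrix}.
\]
The operator $x\partial_y$ is nilpotent with a one-dimensional kernel, so it is similar to $S$. The singular value decomposition gives $g_\ell=O_1\diag(\varsigma,\varsigma^{-1})O_2$ with $O_1,O_2\in SO(2)$ and $\ell\le\varsigma\le\ell+1$. The group $\mathcal R(SO(2))$ is bounded, and $\mathcal R(\diag(\varsigma,\varsigma^{-1}))$ multiplies the monomials by $\varsigma^{m-1},\varsigma^{m-3},\dots,\varsigma^{1-m}$. Assembling the blocks, we obtain
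\[
a^H=P_1(a)\diag(a^{h_1}\ell^{\kappa_1},\dots,a^{h_n}\ell^{\kappa_n})P_2(a),
\]
where $P_1(a)$, $P_2(a)$ and their inverses are bounded. For small $a$ the diagonal entries are nonincreasing. Since $s_q(a)$ is the $q$-th singular value of $a^HW(1)^{1/2}$, Lemma \ref{l:CF} gives the claim. \hfill$\Box$

\medskip
Multiplying $E$ and $H$ by the same positive number affects neither the assumptions nor the gauges. So from now on we assume that the eigenvalues of $E$ have real parts greater than 1, and that $\gamma<h_1\le h_n<1-\gamma$ for some $\gamma>0$. For $a\le1$ we then have
\[
\|a^E\|\le Ca,\qquad \|a^H\|\le Ca^\gamma,\qquad \|a^{-H}\|\le Ca^{\gamma-1}.
\]
Since $W(b)=a^HW(b/a)a^{H^*}$, it follows that
\begin{equation}\label{e:Wcompare}
c(b/a)^{2\gamma}W(a)\preceq W(b)\preceq C(b/a)^{2-2\gamma}W(a),\qquad 0<a\le b.
\end{equation}
In particular, $s_n(a)\ge ca^{1-\gamma}$ for $a\le1$.

Let $\|t\|_E^2$ be a positive multiple of $\int_0^1\|b^{E-I}t\|^2\,db/b$. This norm satisfies $\|a^Et\|_E\le a\|t\|_E$ for $a\le1$. Define $\tau(0)=0$ and, for $t\ne0$, define $\tau(t)$ by $\|\tau(t)^{-E}t\|_E=1$. Then $\tau(a^Et)=a\tau(t)$. Moreover, $\tau(t-s)$ is a metric, because for $a=\tau(t)$ and $b=\tau(s)$,
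\[
\|(a+b)^{-E}(t+s)\|_E\le\frac a{a+b}+\frac b{a+b}=1.
\]
Put $U(a)=\{\tau\le a\}$, and choose the multiple so that $|U(a)|=a^Q$. On $U(1)$ we have $\|t\|\le C\tau(t)$, and $\tau(t)$ is bounded by a constant times a positive power of $\|t\|$. A set is called $b$-separated if its mutual $\tau$-distances are at least $b$. By comparing volumes, a $b$-separated subset of $U(a)$ has at most $C(a/b)^Q$ points when $b\le a$.

Define $\tau^*$ in the same way from $E^*$. For an interval $I\subseteq(0,\infty)$, let $X_I$ be the integral \eqref{e:X} restricted to $\{x:1/\tau^*(x)\in I\}$. Disjoint intervals give independent fields, and $\{X_{aI}(a^Et)\}$ has the law of $\{a^HX_I(t)\}$. Local integrability of $f$ and scaling give
\[
\bE\|X_{(b/2,b]}(t)\|^2\le C\|b^H\|^2\min\{1,\tau(t)/b\}^2.
\]
Summing over octaves and rescaling, we get
\begin{equation}\label{e:band}
\bE\big\|a^{-H}\big(X(t)-X_{(a/\Delta,\,a\Delta]}(t)\big)\big\|^2\le CR^2\Delta^{-2\gamma},\qquad t\in U(Ra),\quad R,\Delta\ge1.
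\end{equation}
The case $R=\Delta=1$ shows that
\begin{equation}\label{e:covupper}
\Cov X(t)\preceq CW(\tau(t)),
\end{equation}
so $X$ has a continuous version by Kolmogorov's criterion. For $b\ge1$, the integral of $\|x\|^2\tr f(x)$ over $\{1/\tau^*\in(b/2,b]\}$ is at most $C\|b^{-E}\|^2\|b^H\|^2\le Cb^{-2\gamma}$. Hence, for every $b>0$, the band-limited field $X_{(b,\infty)}$ has finite spectral moments of all orders $\ge2$, and therefore a continuously differentiable version. Finally, scaling and Fernique's theorem give
\begin{equation}\label{e:osc}
\bP\big(X(t+U(a))\not\subseteq X(t)+L\,a^HB\big)\le Ce^{-cL^2},\qquad L\ge1.
\end{equation}

\subsection{Sojourn times}

\begin{lemma}\label{l:decor}
If the points $t_0=0,t_1,\dots,t_m$ are $b$-separated, then for all $v_1,\dots,v_m\in\R^n$,
\[
\operatorname{Var}\Big(\sum_{j=1}^mv_j^*X(t_j)\Big)\ge c\sum_{j=1}^mv_j^*W(b)v_j.
\]
In particular, $\Cov(X(t_m)\mid X(t_1),\dots,X(t_{m-1}))\succeq cW(b)$.
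\end{lemma}

\begin{proof}
By scaling, it suffices to treat one value of $b$, which we take large. Mollify $f_0$ and subtract a small smooth bump times $I$. This gives a smooth, compactly supported Hermitian function $f_1\preceq f$ with positive definite integral. The function $\Phi(t)=\int e^{\mathbf i\langle t,x\rangle}f_1(x)\,dx$ decreases rapidly. Put $v_0=-\sum_{j\ge1}v_j$ and $y(x)=\sum_{j\ge0}e^{-\mathbf i\langle t_j,x\rangle}v_j$. The variance equals
\[
\int y^*fy\ \ge\ \sum_{j,l}v_j^*\Phi(t_j-t_l)v_l\ \ge\ \Big(\lambda_{\min}(\Phi(0))-\max_j\sum_{l\ne j}\|\Phi(t_j-t_l)\|\Big)\sum_j\|v_j\|^2.
\]
As $b\to\infty$, the Euclidean separation tends to infinity. So the maximum tends to zero, uniformly in $m$ and in the points.
\end{proof}

Taking $m=1$ and using $\det W(b)=b^{2\tr H}\det W(1)$, we see that
\begin{equation}\label{e:density}
\text{the density of $X(t)$ is bounded by }C\tau(t)^{-\tr H}.
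\end{equation}
For a real positive definite matrix $\Gamma$, put
\[
\pi_\Gamma(b)=\Big(\frac{\det\Gamma}{\det(\Gamma+W(b))}\Big)^{1/2}.
\]
This function is nonincreasing. By \eqref{e:Wcompare}, it satisfies $\pi_\Gamma(2b)\ge c\,\pi_\Gamma(b)$ uniformly in $\Gamma$.

\begin{lemma}\label{l:multi}
Let $V=\Gamma^{1/2}B$, let $t_0=0,t_1,\dots,t_m$ be distinct, and put $b_i=\min_{0\le j<i}\tau(t_i-t_j)$. With constants independent of $\Gamma$,
\[
c^m\prod_{i=1}^m\pi_\Gamma(b_i)\le\bP\big(X(t_1)\in V,\dots,X(t_m)\in V\big)\le C^m\prod_{i=1}^m\pi_\Gamma(b_i).
\]
\end{lemma}

\begin{proof}
Call the probability $p$, and let $\Sigma$ be the covariance matrix of $\zeta=(\Gamma^{-1/2}X(t_i))_{i\le m}\in\R^{nm}$. Clearly $p\le e^{m/2}\bE e^{-\|\zeta\|^2/2}$. For the converse, tile $\R^{nm}$ by translates of the cube $[-n^{-1/2},n^{-1/2}]^{nm}$. By Anderson's inequality, $\zeta$ falls in each tile with probability at most $p$. Summing over the tiles gives $\bE e^{-\|\zeta\|^2/2}\le C^mp$. It therefore suffices to estimate $\bE e^{-\|\zeta\|^2/2}=\det(I+\Sigma)^{-1/2}$.

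Let $\eta_1,\dots,\eta_m$ be independent $\mathcal N(0,\Gamma)$ vectors, independent of $X$. Then
\begin{equation}\label{e:chain}
\det(I+\Sigma)=\prod_{i=1}^m\frac{\det\Sigma_i}{\det\Gamma},\qquad \Sigma_i=\Cov\big(X(t_i)+\eta_i\mid X(t_j)+\eta_j,\ 1\le j<i\big).
\end{equation}
Predict the $i$-th vector by the one at the nearest earlier point, or by zero if that point is $t_0$. By \eqref{e:covupper}, $\Sigma_i\preceq2\Gamma+CW(b_i)$. Lemma \ref{l:CF} now gives the lower bound for $p$.

For the upper bound, reorder the points as $t'_0=0,t'_1,\dots,t'_m$, where $t'_i$ is a point farthest from $\{t'_0,\dots,t'_{i-1}\}$, at distance $b'_i$. The numbers $b'_i$ are nonincreasing, so $t'_0,\dots,t'_i$ are $b'_i$-separated. Apply \eqref{e:chain} in the new order. Conditioning on the earlier values of $X$ and of the noise separately can only reduce $\Sigma_i$, so Lemma \ref{l:decor} gives $\Sigma_i\succeq\Gamma+cW(b'_i)$. Hence $p\le C^m\prod_i\pi_\Gamma(b'_i)$.

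It remains to return to the original order. Every point is within distance $b'_i$ of one of the $i$ points $t'_0,\dots,t'_{i-1}$. If $i$ of the numbers $b_1,\dots,b_m$ exceeded $2b'_i$, the corresponding points and $t_0$ would be $i+1$ points at mutual distances greater than $2b'_i$, which is impossible. So the $i$-th largest of $b_1,\dots,b_m$ is at most $2b'_i$. Consequently $\prod_i\pi_\Gamma(b'_i)\le C^m\prod_i\pi_\Gamma(b_i)$.
\end{proof}

Define the sojourn time $T(V,R)=|\{t\in U(R):X(t)\in V\}|$. Since $\pi_\Gamma(b_i)\le\sum_{j<i}\pi_\Gamma(\tau(t_i-t_j))$, integrating successively over $t_m,\dots,t_1$ gives
\begin{equation}\label{e:moments}
\bE\,T(\Gamma^{1/2}B,R)^m\le m!\Big(C\int_0^{2R}b^Q\pi_\Gamma(b)\frac{db}b\Big)^m.
\end{equation}

From here through Section \ref{s:prop}, we assume that $\tr H\ge Q$. Given a small $a$, put $r=s_k(a)$ and
\[
p_r(b)=\pi_{r^2I}(b)=\prod_{q=1}^n\Big(1+\frac{s_q(b)^2}{r^2}\Big)^{-1/2},\qquad M(a)=\frac1{p_r(a)},\qquad w(b)=\Big(\frac ba\Big)^QM(a)p_r(b).
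\]

\begin{lemma}\label{l:green}
There is $\delta_0\in(0,1)$ such that, for all small $a$,
\begin{itemize}
\item[(i)] $w\le C$ on $(0,1]$, and $\int_0^1w(b)\,db/b\le C\Lambda(a)$;
\item[(ii)] $w(b)\ge c$ for $a\le b\le ae^{\delta_0\Lambda(a)}$;
\item[(iii)] $a^Q/M(a)\asymp r^\alpha\ell(r)^{-\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $j$ we have $p_r(b)\le\prod_{q\le j}r/s_q(b)$. The two sides are comparable if $s_{j+1}(b)\le r\le s_j(b)$, where $s_{n+1}=0$. In particular, $M(a)\asymp\prod_{q<k}s_q(a)/r$. By Proposition \ref{p:eigen},
\[
a^Q/M(a)\asymp r^{k-1}a^{\theta h_k}\ell(a)^{-\kappa_1-\dots-\kappa_{k-1}},\qquad a^{h_k}\asymp r\ell(a)^{-\kappa_k},\qquad \ell(a)\asymp\ell(r).
\]
This proves (iii).

For $b\le1$, put $y=\log(b/a)$ and
\[
w_j(b)=\Big(\frac ba\Big)^Q\prod_{q\le j}\frac{s_q(a)}{s_q(b)}\asymp e^{(Q-h_1-\dots-h_j)y}\Big(\frac{\ell(a)}{\ell(b)}\Big)^{\kappa_1+\dots+\kappa_j}.
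\]
Then $w\le Cw_{k-1}$ and $w\le Cw_k$. If $k<n$, also $w\le C\rho\,w_{k+1}$, where $\rho=s_k(a)/s_{k+1}(a)$. Note that $\ell(a)/\ell(b)$ and its inverse are at most $1+|y|$.

For $y\le0$, the bound by $w_{k-1}$ gives $w\le Ce^{-c|y|}$. Now let $y\ge0$. In regime (I) we have $w\le Ce^{-cy}$. This follows from the bound by $w_k$ if $\theta<1$, and from the bound by $w_{k+1}$ if $\theta=1$, since then $\rho\asymp1$. In regime (II) we have $\log\rho\asymp\Lambda(a)$, so $w\le Ce^{-cy}$ for $y\ge C_1\Lambda(a)$, with a suitable $C_1$. For $y\le C_1\Lambda(a)$ we have $\ell(b)\asymp\ell(a)$, and thus $w_k\asymp1$. In regime (III), $w_k\asymp1$ throughout, and $y\le\ell(a)=\Lambda(a)$. This proves (i).

In regime (I), (ii) follows from $w(a)=1$ and $p_r(2b)\ge c\,p_r(b)$. In the other regimes, either $k=n$ or $\log\rho\asymp\Lambda(a)\to\infty$. In the second case, \eqref{e:Wcompare} gives $s_{k+1}(b)\le Ce^yr/\rho$. So, for small $\delta_0$ and $0\le y\le\delta_0\Lambda(a)$, both cases give $s_{k+1}(b)\le r\le s_k(b)$. Hence $w\asymp w_k\asymp1$ there.
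\end{proof}

Two consequences will be used. By (iii) and \eqref{e:Lambda},
\begin{equation}\label{e:psi}
M(a)\phi(s_k(a))\asymp\psi(a):=a^Q\Lambda(a)u(a).
\end{equation}
Next, every small $r$ has the form $s_k(a)$. For fixed $R$, the range $1\le b\le2R$ contributes $O(r^n)$ to the integral in \eqref{e:moments} with $\Gamma=r^2I$, and $r^n=o(\phi(r)/u(r))$ in all regimes. So (i) and (iii) give
\begin{equation}\label{e:ballmoments}
\bE\,T(rB,R)^m\le m!\,\big(C\phi(r)/u(r)\big)^m,\qquad m\ge1,\quad r\le r_0(R),
\end{equation}
with $C$ independent of $R$.

We now introduce the ellipsoids
\[
V_a=\Gamma_a^{1/2}B,\qquad \Gamma_a=W(a)+s_k(a)^2I,
\]
which increase with $a$. We also fix the constants
\[
d=N+n,\qquad K=\frac{Q+d+5}{2\gamma},\qquad \delta=\min\Big\{\delta_0,\frac1{4K}\Big\}<\gamma.
\]

\begin{lemma}\label{l:long}
There are constants $c_0,C_0>0$ with the following property. Let $a$ be small, $m=2^J-1\le\ell(a)$ with $J\ge1$, and $1\le\lambda\le\Lambda(a)$. Suppose that $\lambda=\Lambda(a)$ or $m=1$, and put $R=(m+1)^3e^{\delta\lambda}$. Then
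\[
\bP\big(T(V_a,Ra)\ge c_0m\lambda a^Q\big)\ge e^{-C_0m}.
\]
\end{lemma}

\begin{proof}
Write $T=T(V_a,Ra)$ and $\pi=\pi_{\Gamma_a}$, and note that $2Ra\le1$. For $b\ge a$ we have $W(a)\preceq W(b)$, and so $b^Q\pi(b)\asymp a^Qw(b)$. By Lemma \ref{l:green}(i),
\[
\int_0^{2Ra}b^Q\pi(b)\frac{db}b\le Ca^Q\min\{\Lambda(a),1+\log R\}\le C\lambda a^Q.
\]
Hence \eqref{e:moments} gives $\bE T^{2m}\le(Cm\lambda a^Q)^{2m}$. By the Paley--Zygmund inequality for $T^m$, it suffices to prove that
\begin{equation}\label{e:lowmoment}
\bE T^m\ge(cm\lambda a^Q)^m.
\end{equation}

Put $a_0=a$ and $a_j=8\exp(\delta\lambda2^{-j})a_{j-1}$ for $1\le j\le J$. Then $a_j\le8^je^{\delta\lambda}a\le Ra$. Lemma \ref{l:green}(ii) and the bound $\pi(2b)\ge c\,\pi(b)$ give $b^Q\pi(b)\ge c^ja^Q$ for $a\le b\le a_j$. Therefore
\[
G_j:=\int_{3a_{j-1}\le\tau(t)\le a_j/2}\pi(\tau(t))\,dt\ge c^j\lambda a^Q.
\]

Let $\Omega_0$ consist of the one-term tuple $(0)$. Let $\Omega_j$ consist of the concatenations $(\omega,t+\omega')$ with $\omega,\omega'\in\Omega_{j-1}$ and $3a_{j-1}\le\tau(t)\le a_j/2$. By induction, such a tuple has $2^j$ distinct entries in $U(a_j)$ and starts with $0$. Its first half consists exactly of its entries in $U(a_{j-1})$.

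Let $N_j$ be the largest number of orderings of one set that belong to $\Omega_j$. The set determines the two halves, and there are at most $2^{j-1}$ choices for $t$. So $N_j\le2^{j-1}N_{j-1}^2$, which gives $N_J\le2^m$.

Let $I_j$ be the integral of $\prod_i\pi(b_i)$ over the $2^j-1$ free entries of the tuples in $\Omega_j$, with $b_i$ as in Lemma \ref{l:multi} and $I_0=1$. The distance attached to $t$ is at most $\tau(t)$. The distances attached to the later entries are at most those computed within $\omega'$. Hence $I_j\ge G_jI_{j-1}^2$. Since $\sum_{j\le J}j2^{J-j}\le2m$,
\[
I_J\ge\prod_{j=1}^JG_j^{2^{J-j}}\ge(c\lambda a^Q)^m.
\]
The probability in Lemma \ref{l:multi} is symmetric in $t_1,\dots,t_m$, and each tuple lies in at most $N_J$ of the $m!$ permuted copies of $\Omega_J$. Thus $\bE T^m\ge c^mm!\,I_J/N_J$, and \eqref{e:lowmoment} follows.
\end{proof}

\subsection{The lower bound}

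\begin{proposition}\label{p:lower}
Almost surely, $\cH^\phi(X(F))\ge c|F|$ for every Borel set $F$.
\end{proposition}

\begin{proof}
In regime (III) we may assume that $k=n$. Indeed, let $\Pi:\R^n\to\R^k$ represent the real spectral projection of $H$ associated with the eigenvalues of real part at most $h_k$. Then $\Pi H=H'\Pi$ with $\tr H'=Q$. The field $\Pi X$ has spectral density $\Pi f\Pi^*$, so it is an OFBF with Hurst matrix $H'$ and the same gauge. Also, $\cH^\phi(\Pi X(F))\le C\cH^\phi(X(F))$.

Fix an integer $R\ge1$ and let $\mu_R(S)=|\{t\in U(R):X(t)\in S\}|$. We claim that, almost surely,
\begin{equation}\label{e:updens}
\limsup_{r\to0}\frac{\mu_R(B(X(t),r))}{\phi(r)}\le C\qquad\text{for almost every }t\in U(R),
\end{equation}
with $C$ independent of $R$. Given this, apply Lemma \ref{l:dens}(i) to the image of the times in $F\cap U(R)$ that satisfy \eqref{e:updens}. We get $|F\cap U(R)|\le C\cH^\phi(X(F))$, and we let $R\to\infty$.

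For $t\in U(R)$, the variable $\mu_R(B(X(t),r))$ is stochastically dominated by $T(rB,2R)$. By \eqref{e:ballmoments}, it exceeds $Cy\phi(r)/u(r)$ with probability at most $2e^{-y}$. In regimes (I) and (II), take $r=e^{-j}$ and $y=2u(r)=2\log j$. The Borel--Cantelli lemma, the doubling property of $\phi$ and Fubini's theorem give \eqref{e:updens}.

In regime (III) with $k=n$, put $r_j=\exp(-2^j)$ and
\[
g_j(x)=r_j^{-n}\mu_R(B(x,r_j)),\qquad g_j^\sharp(x)=\sup_{r\ge r_j}r^{-n}\mu_R(B(x,r)).
\]
If $\|y-x\|\le r_j\le r$, then $\int_{B(y,3r)}g_j\ge c\,\mu_R(B(x,r))$. So $g_j^\sharp(x)\le C\mathcal Mg_j(y)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Raise this to the power $m$, average over $y\in B(x,r_j)$, and integrate against $\mu_R(dx)$. H\"older's inequality and the maximal inequality yield
\[
\int(g_j^\sharp)^md\mu_R\le C^m\int(\mathcal Mg_j)^mg_j\le C^m\int g_j^{m+1}\le C^m\int\Big(\frac{\mu_R(B(x,2r_j))}{r_j^n}\Big)^m\mu_R(dx).
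\]
By \eqref{e:ballmoments}, the expectation of the right side is at most $R^Qm!(C2^j)^m$ for large $j$. Hence, for a suitable $C$,
\[
\bE\,\mu_R\{g_j^\sharp>C2^j\log j\}\le2R^Qj^{-2}.
\]
So, almost surely, $\mu_R$-almost every $x$ satisfies $g_j^\sharp(x)\le C2^j\log j$ for all large $j$. Since $\ell(r)\ell_3(r)\asymp2^j\log j$ for $r_j\le r\le r_{j-1}$, this proves \eqref{e:updens}.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{p:upper}
Almost surely, $\cH^\phi(Y(F))\le C|F|$ for every Borel set $F$.
\end{proposition}

\begin{proof}
It suffices to treat a fixed closed dyadic cube $F$, with $C$ independent of $F$. Let $F'$ and $F''$ be the concentric cubes with twice and three times its side length. Let $\nu$ be the image of Lebesgue measure under $Y$, and let $L$ be a large integer.

\medskip
\emph{Step 1: the covering bodies.} Put $\cV_a=\{t:\|t\|\le s_k(a)\}\times V_a\subseteq\R^d$. These sets are convex, symmetric and increasing in $a$. The semiaxes of $V_a$ are at least $s_k(a)$, and their product is $s_k(a)^nM(a)$. So for $v\ge1$, the body $v\cV_a$ can be covered by $Cv^dM(a)$ sets of diameter $s_k(a)$. We call $\sum\phi(\diam S_i)$ the cost of a cover. By \eqref{e:psi},
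\begin{equation}\label{e:cost}
\text{a translate of $v\cV_a$ can be covered at cost at most }Cv^d\psi(a).
\end{equation}

\medskip
\emph{Step 2: the scales.} Below, $i$ runs over integers. In regimes (I) and (II), let
\[
\cA_1=\{e^{-i\sqrt L}:\sqrt L\le i\le2\sqrt L\},\qquad \cA_2=\emptyset.
\]
In regime (III), put $\lambda_L=L/(\log L)^2$ and let
\[
\cA_1=\{\exp(-4^{-i}L):0\le i\le\tfrac12\log_4L\},\qquad \cA_2=\{e^{-L-i\lambda_L}:1\le i\le(\log L)^2\}.
\]
All scales lie in $[e^{-2L},e^{-\sqrt L}]$, and those of $\cA_2$ are smaller than those of $\cA_1$. Let $n_1=\#\cA_1$.

For $a\in\cA_1$, take $\lambda=\Lambda(a)$, and let $m$ be the largest integer of the form $2^J-1$ with $C_0m\le\frac12\log n_1$. Then $m\asymp u(a)$ in every regime. For $a\in\cA_2$, take $\lambda=\lambda_L$ and $m=1$. In both cases set
\[
z(a)=c_0m\lambda a^Q,\qquad R=(m+1)^3e^{\delta\lambda},\qquad \Delta=(RL)^K.
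\]
Then
\begin{equation}\label{e:z}
\psi(a)\le Cz(a)\quad(a\in\cA_1),\qquad \psi(a)\le C(\log L)^3z(a)\quad(a\in\cA_2).
\end{equation}
We have $\log\Delta\le\lambda/4+O(\log L)$. This is $O(\log L)$ in regimes (I) and (II), and less than $\lambda/2$ in regime (III). So within each family, the bands $(a/\Delta,a\Delta]$ are disjoint. Moreover, since $\delta<\gamma$, every $t\in U(Ra)$ satisfies
\begin{equation}\label{e:timefit}
\|t\|\le CRa\le C(m+1)^3a^{1-\delta}\le s_k(a).
\end{equation}

\medskip
\emph{Step 3: good times.} For $j=1,2$, call a time $t$ \emph{$j$-good} if
\begin{equation}\label{e:good}
\nu(Y(t)+3\cV_a)\ge z(a)/2
\end{equation}
for some $a\in\cA_j$. Call it \emph{bad} if it is neither 1-good nor 2-good. The probabilities of these events do not depend on $t$, so take $t=0$. Put $X^a=X_{(a/\Delta,a\Delta]}$ and consider the events
\begin{align*}
\mathcal D_a&=\big\{|\{s\in U(Ra):X(s)-X^a(s)\notin V_a\}|>z(a)/4\big\},\\
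\mathcal E_a&=\big\{|\{s\in U(Ra):X^a(s)\in2V_a\}|\ge3z(a)/4\big\}.
\end{align*}
We have $V_a\supseteq c\,a^HB$ and $z(a)\ge c_0a^Q$. So \eqref{e:band} and two applications of Markov's inequality give
\[
\bP(\mathcal D_a)\le CR^{Q+2}\Delta^{-2\gamma}\le L^{-d-4}.
\]
Outside $\mathcal D_a$, the event in Lemma \ref{l:long} implies $\mathcal E_a$. Hence $\bP(\mathcal E_a)\ge e^{-C_0m}-L^{-d-4}$, which is at least $\frac12n_1^{-1/2}$ for $a\in\cA_1$ and at least $c$ for $a\in\cA_2$. In turn, by \eqref{e:timefit}, the event $\mathcal E_a\setminus\mathcal D_a$ implies \eqref{e:good}. Within each family the events $\mathcal E_a$ are independent. Therefore
\[
\bP(t\text{ is not 1-good})\le e^{-\sqrt{n_1}/2}+n_1L^{-d-4},
\]
and, in regime (III),
\[
\bP(t\text{ is not 2-good})\le e^{-c(\log L)^2}+(\log L)^2L^{-d-4}.
\]
Recall that $n_1\asymp\sqrt L$ in regimes (I) and (II), and $n_1\asymp\log L$ in regime (III). So in all regimes, for large $L$,
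\begin{equation}\label{e:badprob}
\bP(t\text{ is not 1-good})\le e^{-c\sqrt{\log L}},\qquad \bP(t\text{ is bad})\le L^{-d-3}.
\end{equation}

\medskip
\emph{Step 4: the cover.} Put $a_*=e^{-3L}$, and let $\{t_i\}$ be a maximal $a_*$-separated subset of $F$. It has $O(a_*^{-Q})$ points, and the pieces $P_i=Y(t_i+U(a_*))$ cover $Y(F)$. By \eqref{e:osc} and \eqref{e:Wcompare}, with probability tending to one,
\begin{equation}\label{e:pieces}
P_i\subseteq Y(t_i)+CL\cV_{a_*}\subseteq Y(t_i)+\cV_b\qquad\text{for all $i$ and all }b\ge e^{-2L}.
\end{equation}
On this event we cover the pieces in three stages.

First, consider the bodies $Y(t)+3\cV_a$ with $t\in F'$ and $a\in\cA_1$ that satisfy \eqref{e:good}. Select a maximal disjoint family, going through the scales in decreasing order. The selected bodies have total $\nu$-mass at most $|F''|$, so there are finitely many. Let $O$ be the union of their enlargements $Y(t')+10\cV_{a'}$. By \eqref{e:cost} and \eqref{e:z}, $O$ can be covered at cost at most $C|F|$. Each body under consideration meets a selected one with $a'\ge a$, and then $Y(t)\in Y(t')+6\cV_{a'}$. Thus
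\begin{equation}\label{e:O}
Y(t)+4\cV_b\subseteq O\qquad\text{whenever $t\in F'$ is 1-good and }b\le\min\cA_1.
\end{equation}

Second, consider a piece $P_i\not\subseteq O$. By \eqref{e:pieces} and \eqref{e:O}, $t_i$ is not 1-good. Suppose that it satisfies \eqref{e:good} with some $a\in\cA_2$. Every $t$ with $Y(t)\in Y(t_i)+3\cV_a$ lies in $F'$ and has $P_i\subseteq Y(t)+4\cV_a$. By \eqref{e:O}, such a $t$ is not 1-good either. Select a disjoint family of these bodies $Y(t_i)+3\cV_a$ as before. Their enlargements contain all the pieces in question. By \eqref{e:cost}, \eqref{e:z} and \eqref{e:good}, the cost is at most
\[
\xi_L=C(\log L)^3\,|\{t\in F':t\text{ is not 1-good}\}|.
\]

Third, every remaining piece has a bad center. By \eqref{e:cost} and \eqref{e:pieces}, these pieces can be covered at cost at most
\[
\xi'_L=CL^{d+2}a_*^Q\,\#\{i:t_i\text{ is bad}\}.
\]

By \eqref{e:badprob}, $\bE(\xi_L+\xi'_L)\to0$. Along a deterministic subsequence, almost surely, \eqref{e:pieces} eventually holds and $\xi_L+\xi'_L\to0$. All covering sets have diameter at most $s_k(e^{-\sqrt L})\to0$. Hence $\cH^\phi(Y(F))\le C|F|$.
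\end{proof}

\noindent{\sc Proof of Theorems \ref{t:range} and \ref{t:graph}}(i): Since $X(F)$ is an orthogonal projection of $Y(F)$, we have $\cH^\phi(X(F))\le\cH^\phi(Y(F))$. Now combine Propositions \ref{p:lower} and \ref{p:upper}. \hfill$\Box$

\subsection{Proportionality to occupation measure}\label{s:prop}

\noindent{\sc Proof of Theorems \ref{t:constant} and \ref{t:graph}}(ii): Let $\mu$ and $\nu$ be the images of Lebesgue measure on $\R^N$ under $X$ and $Y$. By \eqref{e:density} and $\tr H>Q$, $\mu$ is almost surely finite on bounded sets. We will show that the density $\overline d$ of Lemma \ref{l:dens} is constant.

\emph{Simple points.} Cover a compact set not containing $0$ by $O(a^{-Q})$ translates of $U(a)$ centered in it. By \eqref{e:osc} and \eqref{e:density}, the probability that $X$ vanishes somewhere on this set is
\[
O\big(a^{-Q}e^{-c\ell(a)^2}+a^{\tr H-Q}\ell(a)^n\big),
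\]
which tends to zero with $a$. By stationarity of increments and Fubini's theorem, almost surely, almost every $t$ satisfies $X(s)\ne X(t)$ for all $s\ne t$. So $\mu(X(G))=|G|$ for every open set $G$. By outer regularity,
\begin{equation}\label{e:simple}
\mu^*(X(F))=|F|\qquad\text{for every Borel set }F,
\end{equation}
where $\mu^*$ is the outer measure. Clearly $\nu^*(Y(F))=|F|$ as well.

\emph{Localization.} We have $\alpha<n$ and
\[
\tr H-Q=(1-\theta)h_k+\sum_{q>k}h_q\le(1-\gamma)(n-\alpha).
\]
So \eqref{e:density} gives
\[
\bE\,|\{t:\tau(t)>(r/2)^{1+\gamma},\ \|X(t)\|\le r\}|\le Cr^{n-(1+\gamma)(\tr H-Q)}\le Cr^{\alpha+\gamma^2(n-\alpha)}.
\]
Divide by $\phi(r)$ and sum over $r=2^{-j}$. It follows that, almost surely,
\begin{equation}\label{e:local}
|\{t\notin U(r^{1+\gamma}):\|X(t)\|\le r\}|=o(\phi(r)),\qquad r\to0.
\end{equation}
For a continuous function $g:\R^N\to\R^n$, define
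\[
\Theta(g)=\limsup_{r\to0}\frac1{\phi(r)}\sup_S|\{t\in U(r^{1+\gamma}):g(t)\in S\}|,
\]
where $S$ runs over the compact sets with $0\in S$ and $\diam S\le r$. These sets form a compact family in the Hausdorff metric, so by Fatou's lemma the supremum is upper semicontinuous in $g$. It is also nondecreasing in $r$. Hence $\Theta$ is a Borel functional.

By \eqref{e:local}, $\overline d(\mu,0)=\Theta(X)$. Projection gives $\overline d(\nu,0)\le\overline d(\mu,0)$. Conversely, $U(r^{1+\gamma})\times S$ has diameter at most $r+Cr^{1+\gamma}$, and $\phi(r+Cr^{1+\gamma})/\phi(r)\to1$. So $\overline d(\nu,0)=\Theta(X)$ too.

\emph{Zero-one law.} Suppose that $\|g(t)-g'(t)\|=O(\tau(t))$ as $t\to0$. Replacing $S$ by its closed $O(r^{1+\gamma})$-neighborhood shows that $\Theta(g)\le\Theta(g')$, and by symmetry the two are equal. Since $X_{(b,\infty)}$ is continuously differentiable and vanishes at $0$, we get $\Theta(X)=\Theta(X_{(0,b]})$ almost surely, for every $b>0$. By Kolmogorov's zero-one law for the independent octaves, $\Theta(X)$ equals a constant $\vartheta\in[0,\infty]$ almost surely.

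\emph{Conclusion.} By stationarity of increments and Fubini's theorem, there is almost surely a Borel set $F_0$ with null complement such that
\[
\overline d(\mu,X(t))=\overline d(\nu,Y(t))=\vartheta,\qquad t\in F_0.
\]
Apply Lemma \ref{l:dens} to $X(F_0\cap[0,1]^N)$. In view of \eqref{e:simple} and Theorem \ref{t:range}, this excludes $\vartheta=0$ and $\vartheta=\infty$. The same lemma then gives
\[
\cH^\phi(X(F\cap F_0))=\cH^\phi(Y(F\cap F_0))=|F|/\vartheta
\]
for every Borel set $F$. The images of $F\setminus F_0$ are $\cH^\phi$-null by Proposition \ref{p:upper}. Both statements follow, with $C_*=1/\vartheta$. \hfill$\Box$

\subsection{The case $\tr H<Q$}

\noindent{\sc Proof of Proposition \ref{p:volume}}: Let $\mu_R$ be as in the proof of Proposition \ref{p:lower}. By \eqref{e:density}, $\bE\mu_R(B(X(t),r))=O(r^n)$ for $t\in U(R)$. By Fatou's lemma and Fubini's theorem, almost surely, $\liminf_{r\to0}r^{-n}\mu_R(B(x,r))<\infty$ for $\mu_R$-almost every $x$. Hence every $\mu_R$ is absolutely continuous, which gives positivity. Finiteness follows from the continuity of $X$. \hfill$\Box$

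\medskip
\noindent{\sc Proof of Theorem \ref{t:graph}}(iii): Since $E$ is scalar, the sets $U(b)$ are Euclidean balls. Choose $\rho$ so that $U(\rho)$ has radius $r$; then $\rho^Q\asymp r^N$. Given $t_0,\dots,t_{i-1}$, the set of $t_i\in U(\rho)$ with $b_i\le b$ has measure at most $\min\{\rho^Q,ib^Q\}$. Therefore
\[
\int_{U(\rho)}b_i^{-\sigma Q}\,dt_i\le\int_0^{\rho^Q}(v/i)^{-\sigma}dv\le Ci^\sigma r^{N(1-\sigma)}.
\]
Since $\pi_{r^2I}(b)\le Cr^nb^{-\sigma Q}$, Lemma \ref{l:multi} gives
\[
\bE\,\nu(B(Y(t),r))^m\le\big(Cm^\sigma r^{n+N(1-\sigma)}\big)^m.
\]
Take $r=e^{-j}$ and $m=\lceil2\log j\rceil$. By Markov's inequality, $\nu(B(Y(t),r))>C\phi_0(r)$ with probability at most $j^{-2}$. As in Proposition \ref{p:lower}, the Borel--Cantelli lemma, Fubini's theorem and Lemma \ref{l:dens}(i) give the lower bound.

For the upper bound, we first replace Lemma \ref{l:long}. Redefine
\[
R=m^{1/Q},\qquad V_a=W(a)^{1/2}B,\qquad \cV_a=U(Ra)\times V_a,\qquad \psi(a)=ma^Q.
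\]
For $t_1,\dots,t_m\in U(Ra)$, the points with $b_i\ge b$ are $b$-separated. So the $i$-th largest of $b_1,\dots,b_m$ is at most $Ca(m/i)^{1/Q}$. By \eqref{e:Wcompare}, $\pi_{W(a)}(b)\ge c\min\{1,(a/b)^n\}$, whence
\[
\prod_i\pi_{W(a)}(b_i)\ge c^m(m!/m^m)^{n/Q}\ge c^m.
\]
Thus $\bE\,T(V_a,Ra)^m\ge(cma^Q)^m$ by Lemma \ref{l:multi}, while $T(V_a,Ra)\le ma^Q$. The Paley--Zygmund inequality gives, with new constants,
\[
\bP\big(T(V_a,Ra)\ge c_0ma^Q\big)\ge e^{-C_0m}.
\]

Now choose the scales and $m\asymp\log L$ as in regime (I) of Proposition \ref{p:upper}, with $z(a)=c_0ma^Q$ and $\Delta=(RL)^K$. For $e^{-3L}\le a\le e^{-L}$, put $r=\diam U(Ra)\asymp(ma^Q)^{1/N}$. Then $r\le CRa\le s_n(a)$ and $\ell_2(r)\asymp m$. So $v\cV_a$ can be covered by $Cv^da^{\sigma Q}r^{-n}$ sets of diameter $r$, at $\phi_0$-cost at most
\[
Cv^da^{\sigma Q}(ma^Q)^{1-\sigma}m^\sigma=Cv^d\psi(a).
\]
This is \eqref{e:cost}. The new bodies are convex, symmetric and increasing, and they satisfy \eqref{e:z} and \eqref{e:pieces}. Their time factor is $U(Ra)$, which replaces \eqref{e:timefit}, and the bands are disjoint because $\log\Delta=O(\log L)$. Steps 3 and 4 therefore apply with $\cA_2=\emptyset$ and give the upper bound. \hfill$\Box$

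\section{Auxiliary results}\label{s:aux}

\subsection{Standard inequalities}

The first lemma is the Courant--Fischer principle in the form used by Abry and Didier (2017).

\begin{lemma}\label{l:CF}
If $0\preceq S_1\preceq S_2$, then each ordered eigenvalue of $S_1$ is at most the corresponding one of $S_2$. Consequently, for square matrices, the $q$-th singular value of $P_1SP_2$ is at most $\|P_1\|\,\|P_2\|$ times that of $S$.
\end{lemma}

We have also used the following classical facts.
\begin{itemize}
\item If $\zeta$ is a centered Gaussian vector and $S$ is convex and symmetric, then $\bP(\zeta\in x+S)\le\bP(\zeta\in S)$ for every $x$ (Anderson (1955)).
\item The supremum of the norm of a continuous centered Gaussian field on a compact set exceeds $L$ with probability at most $Ce^{-cL^2}$ (Fernique's theorem).
\item If $\xi\ge0$, then $\bP(\xi\ge\frac12\bE\xi)\ge(\bE\xi)^2/(4\bE\xi^2)$ (the Paley--Zygmund inequality).
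\item The operator $\mathcal M$ is bounded on $L^p(\R^n)$, uniformly in $p\ge2$ (Stein (1970), Chapter I).
\item A Radon measure $\mu$ on $\R^n$ is absolutely continuous if $\liminf_{r\to0}r^{-n}\mu(B(x,r))<\infty$ for $\mu$-almost every $x$ (Mattila (1995), Theorem 2.12).
\end{itemize}

\subsection{A density lemma}

Let $\phi$ be continuous and increasing near $0$, with $\phi(0)=0$ and $\phi(2r)\le C\phi(r)$. For a Radon measure $\mu$ on a Euclidean space, put
\[
\overline d(\mu,x)=\limsup_{r\to0}\frac{\sup\{\mu(S):S\text{ compact},\ x\in S,\ \diam S\le r\}}{\phi(r)}.
\]
The next result is classical (cf.\ Federer (1969), Section 2.10). We include a proof because the constants matter.

\begin{lemma}\label{l:dens}
Let $A$ be any set, and let $0<\vartheta<\infty$.
\begin{itemize}
\item[(i)] If $\overline d(\mu,\cdot)\le\vartheta$ on $A$, then $\mu^*(A)\le\vartheta\,\cH^\phi(A)$.
\item[(ii)] If $\overline d(\mu,\cdot)\ge\vartheta$ on $A$, then $\mu^*(A)\ge\vartheta\,\cH^\phi(A)$.
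\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\vartheta'>\vartheta$. Let $A_j$ consist of the points of $A$ at which the ratio defining $\overline d$ is at most $\vartheta'$ for all $r\le1/j$. A set $S$ of diameter at most $1/j$ that meets $A_j$ has $\mu(\overline S)\le\vartheta'\phi(\diam S)$. Hence $\mu^*(A_j)\le\vartheta'\cH^\phi(A)$. Let $j\to\infty$ and then $\vartheta'\downarrow\vartheta$.

(ii) Fix $0<\vartheta'<\vartheta$, a small $\varepsilon>0$, and an open set $O\supseteq A$ with $\mu(O)<\infty$. Consider the pairs $(S,r)$ with $S\subseteq O$ compact, $\diam S\le r\le\varepsilon$, $r>0$ and $\mu(S)\ge\vartheta'\phi(r)$. Each point of $A$ belongs to such sets $S$ with arbitrarily small $r$. Choose pairs $(S_i,r_i)$ successively, with $S_i$ disjoint from its predecessors and $r_i$ larger than half the supremum of the available values. Then $\sum_i\phi(r_i)\le\mu(O)/\vartheta'$, so the sequence either terminates or has $r_i\to0$.

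A point of $A\setminus(S_1\cup\dots\cup S_j)$ belongs to a pair $(S,r)$ with $S$ disjoint from $S_1,\dots,S_j$. This $S$ must meet some $S_i$ with $i>j$, and the first such $i$ has $r\le2r_i$. So $A$ is covered by $S_1,\dots,S_j$ and the closed $2r_i$-neighborhoods of the $S_i$, $i>j$. These sets have diameter at most $5\varepsilon$, and their cost is at most
\[
\mu(O)/\vartheta'+\sum_{i>j}\phi(5r_i).
\]
Let $j\to\infty$, $\varepsilon\to0$ and $\vartheta'\uparrow\vartheta$, and take the infimum over $O$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abry, P. and Didier, G. (2017), Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion, arXiv:1708.03359.
\item Anderson, T. W. (1955), The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6.
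\item Baek, C., Didier, G. and Pipiras, V. (2014), On integral representations of operator fractional Brownian fields, arXiv:1403.6179.
\item Baraka, D. and Mountford, T. (2011), The exact Hausdorff measure of the zero set of fractional Brownian motion, \emph{J. Theoret. Probab.} 24.
\item Ciesielski, Z. and Taylor, S. J. (1962), First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path, \emph{Trans. Amer. Math. Soc.} 103.
\item Didier, G. and Pipiras, V. (2011), Integral representations and properties of operator fractional Brownian motions, \emph{Bernoulli} 17.
\item Federer, H. (1969), \emph{Geometric Measure Theory}, Springer.
\item Gonzalez, T. F. (1985), Clustering to minimize the maximum intercluster distance, \emph{Theoret. Comput. Sci.} 38.
\item Ingham, A. E. (1936), Some trigonometrical inequalities with applications to the theory of series, \emph{Math. Z.} 41.
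\item Kern, P. and Wedrich, L. (2016), On exact Hausdorff measure functions of operator semistable L\'evy processes, arXiv:1609.09657.
\item Li, Y. and Xiao, Y. (2011), Multivariate operator-self-similar random fields, \emph{Stochastic Process. Appl.} 121.
\item Luan, N. and Xiao, Y. (2012), Spectral conditions for strong local nondeterminism and exact Hausdorff measure of ranges of Gaussian random fields, \emph{J. Fourier Anal. Appl.} 18.
\item Mason, J. D. and Xiao, Y. (2002), Sample path properties of operator-self-similar Gaussian random fields, \emph{Theory Probab. Appl.} 46.
\item Mattila, P. (1995), \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press.
\item Ni, W. and Chen, Z. (2021), Hausdorff measure of the range of space--time anisotropic Gaussian random fields, \emph{J. Theoret. Probab.} 34.
\item Pruitt, W. E. and Taylor, S. J. (1969), Sample path properties of processes with stable components, \emph{Z. Wahrsch. Verw. Gebiete} 12.
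\item Ray, D. (1963), Sojourn times and the exact Hausdorff measure of the sample path for planar Brownian motion, \emph{Trans. Amer. Math. Soc.} 106.
\item Rogers, C. A. and Taylor, S. J. (1961), Functions continuous and singular with respect to a Hausdorff measure, \emph{Mathematika} 8.
\item S\"onmez, E. (2018), The Hausdorff dimension of multivariate operator-self-similar Gaussian random fields, \emph{Stochastic Process. Appl.} 128.
\item Stein, E. M. (1970), \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press.
\item Talagrand, M. (1995), Hausdorff measure of trajectories of multiparameter fractional Brownian motion, \emph{Ann. Probab.} 23.
\item Talagrand, M. (1998), Multiple points of trajectories of multiparameter fractional Brownian motion, \emph{Probab. Theory Related Fields} 112.
\item Taylor, S. J. (1964), The exact Hausdorff measure of the sample path for planar Brownian motion, \emph{Proc. Cambridge Philos. Soc.} 60.
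\item Xiao, Y. (1995), Dimension results for Gaussian vector fields and index-$\alpha$ stable fields, \emph{Ann. Probab.} 23.
\item Xiao, Y. (1996), Hausdorff measure of the sample paths of Gaussian random fields, \emph{Osaka J. Math.} 33.
\item Xiao, Y. (1997), Hausdorff measure of the graph of fractional Brownian motion, \emph{Math. Proc. Cambridge Philos. Soc.} 122.
\end{list}

\end{document}
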